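\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ns}{\mathcal{N}_{\mathrm{supp}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\x}{\mathbf{x}}

\begin{document}

\title{A short proof of the realizability criterion for point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuna, Lebowitz and Speer characterized the pairs $(\rho_1,\rho_2)$ which are the first two correlation functions of a point process with finite local third moments. We give a short, self-contained proof of their theorem, which treats compact and noncompact spaces together. Listing the particles in order and adjoining one real coordinate produces a compact metric space, on which the only estimate needed is the Weierstrass $M$-test. The Hahn--Banach and Riesz--Markov theorems then supply the process. We also show that their alternative criterion, in terms of finite volumes, fails without an additional uniform bound, and we prove it with that bound.
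\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{point process} describes a random, locally finite collection of particles in a space $X$. Its first two \emph{correlation functions} $\rho_1$ and $\rho_2$ record the expected numbers of particles and of pairs of particles in given regions. In applications such as the theory of fluids, candidates for these functions often come from an approximation scheme. One then asks whether they are \emph{realizable}, that is, whether any process has them as its correlation functions; see \cite{KLS07,KLS}.

This is a truncated moment problem in infinitely many dimensions. The data prescribe the expectation $L(P)$ of each quadratic polynomial $P$ in the configuration, and it is necessary that $L(P)\ge0$ whenever $P\ge0$. This is not sufficient, because rare configurations with very many particles can, in a limit, carry away part of the second moment. Kuna, Lebowitz and Speer \cite{KLS} found the remedy: one adjoins a single cubic function $H$ to the quadratic polynomials and asks that $L$ remain positive when $H$ is assigned some finite value $R$. Their main result (Theorem 3.14 of \cite{KLS} for compact $X$, Theorem 3.17 in general) is that this condition characterizes realizability with finite local third moments. Our purpose is to give a simpler proof.

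The proof in \cite{KLS} extends $L$ by the Riesz--Krein theorem and then verifies, on a suitable vector lattice, the continuity hypothesis of Daniell's theorem. The verification uses the description of vaguely compact sets of configurations, together with the vague continuity of polynomials and the lower semicontinuity of $H$. A further monotone approximation bounds the third moment. Lachi\`eze-Rey and Molchanov \cite[Theorem 2.6]{LM} developed the same argument into an abstract theorem. Curto and Infusino \cite{CI} approach the results of \cite{KLS} through the representation theorems for functionals on commutative algebras of Curto, Ghasemi, Infusino and Kuhlmann \cite{CGIK}; the construction of the measure is then contained in those theorems.

In finite dimensions there is a familiar shortcut: divide by a function of faster growth, so that the polynomials vanish at infinity. This idea underlies the truncated Riesz--Haviland theorem \cite{CF,BF}, and the division is also used in \cite[Theorem 3.8]{CGIK}. For noncompact $X$ it meets two obstacles. The configuration space is not locally compact, and $P/(1+H)$ need not be continuous.

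We remove both obstacles by a change of space. We replace the factor $1/(1+H)$ by an independent variable $s$, subject only to $s(1+H)\le1$, and we list the particles in order of decreasing distance from the point at infinity. The pairs consisting of $s$ and a list form a compact metric space. If the $n$th particle of the list lies in a given compact set, then $s=O(n^{-3})$. Hence $sP$ is a uniformly convergent series, because
\[
\sum_{i,j\ge1}\max(i,j)^{-3}<\infty .
\]
The Hahn--Banach and Riesz--Markov theorems now give the process and the bound on its third moment in one step. No vector lattice, Daniell integral or limiting procedure for measures appears, and nothing about the vague topology is used beyond its definition.

Apart from the division just mentioned, we borrow three things. The Hahn--Banach step is standard in moment problems; compare \cite[Theorem 3.2]{CGIK}. Ordering a sequence to obtain a compact space is familiar from the simplices of Kingman and Thoma \cite{Ki,Ol}. The easy direction of the theorem is proved as in \cite{KLS}. The contribution here is the compact space of Section~\ref{suff} and the resulting proof of sufficiency.

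Section~\ref{defs} fixes notation. Section~\ref{real} proves the theorem and deduces from it the hard core criterion of \cite{KLS}. Section~\ref{volumes} concerns the second criterion for noncompact $X$ stated in \cite{KLS}, for which we give a counterexample and a corrected version. We do not discuss stationary realizations.

\section{Definitions}\label{defs}

Let $X$ be a nonempty locally compact Hausdorff space with a countable base, and let $\C_c(X)$ denote the real continuous functions of compact support. A \emph{configuration} is a measure $\eta=\sum_i\delta_{x_i}$ with finitely many particles $x_i$ in each compact set; particles may coincide. The set $\N(X)$ of configurations carries the vague topology, generated by the maps $\eta\mapsto\langle f,\eta\rangle:=\sum_i f(x_i)$ with $f\in\C_c(X)$. A \emph{point process} is a Borel probability measure on $\N(X)$; see \cite{DVJ}.

By a \emph{quadratic polynomial} we mean a function
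\begin{equation}\label{poly}
P(\eta)=f_0+\sum_i f_1(x_i)+\sum_{i\ne j}f_2(x_i,x_j),
\end{equation}
where $f_0\in\RR$, $f_1\in\C_c(X)$, and $f_2\in\C_c(X^2)$ is symmetric. The values of $P$ on configurations of at most two particles determine these coefficients.

A \emph{weight} is a strictly positive continuous function $\chi$ on $X$. It defines the cubic function
\begin{equation}\label{defH}
H^\chi(\eta):=\sum_{i,j,k\ \mathrm{distinct}}\chi(x_i)\chi(x_j)\chi(x_k)\in[0,\infty],
\end{equation}
written $H_3^\chi$ in \cite{KLS}. Throughout, $0\cdot\infty=0$. If $n$ of the particles lie in a set on which $\chi\ge c>0$, then
\begin{equation}\label{count}
H^\chi\ge c^3n(n-1)(n-2).
\end{equation}

\subsection{Correlation functions}

The first two correlation functions of a point process $\mu$ are the measures
\[
\EE_\mu\Bigl[\sum_i\delta_{x_i}\Bigr]\quad\text{on }X,
\qquad
\EE_\mu\Bigl[\sum_{i\ne j}\delta_{(x_i,x_j)}\Bigr]\quad\text{on }X^2 .
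\]
The process has \emph{finite local third moments} if $\EE_\mu[\eta(\Lambda)^3]<\infty$ for all compact $\Lambda\subset X$, and \emph{finite third moment} if $\EE_\mu[\eta(X)^3]<\infty$.

From now on $\rho_1$ and $\rho_2$ are given Radon measures on $X$ and $X^2$, with $\rho_2$ symmetric. We say that $\mu$ \emph{realizes} them if they are its correlation functions. For $P$ as in \eqref{poly} put
\[
L(P):=f_0+\int_X f_1\,d\rho_1+\int_{X^2}f_2\,d\rho_2 .
\]
A Radon measure is determined by its integrals over $\C_c$, and for a symmetric measure the symmetric functions suffice. Thus $\mu$ realizes $(\rho_1,\rho_2)$ exactly when every quadratic polynomial $P$ is $\mu$-integrable with $\EE_\mu[P]=L(P)$.

\section{The realizability problem}\label{real}

\begin{definition}
Let $\chi$ be a weight and $R>0$. The pair $(\rho_1,\rho_2)$ satisfies \emph{condition} $C(\chi,R)$ if, for all quadratic polynomials $P$ and all $f_3\in\RR$,
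\begin{equation}\label{cond}
P+f_3H^\chi\ge0\ \text{ on }\N(X)\quad\Longrightarrow\quad L(P)+f_3R\ge0 .
\end{equation}
\end{definition}

\begin{theorem}[Kuna, Lebowitz and Speer]\label{main}
\leavevmode
\begin{enumerate}
\item[(a)] For each weight $\chi$ and each $R>0$, the pair $(\rho_1,\rho_2)$ is realized by a process $\mu$ with $\EE_\mu[H^\chi]\le R$ if and only if $C(\chi,R)$ holds.
\item[(b)] It is realized by a process with finite local third moments if and only if $C(\chi,R)$ holds for some $\chi$ and $R$. The weight may then be chosen bounded.
\item[(c)] It is realized by a process with finite third moment if and only if $C(1,R)$ holds for some $R$.
\end{enumerate}
\end{theorem}

Part (b) is Theorem 3.17 of \cite{KLS}, and part (c) for compact $X$ is Theorem 3.14 there. The quantitative form (a) is implicit in the proofs of those theorems and explicit in \cite{LM}.

\subsection{Necessary conditions}

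Suppose that $P+f_3H^\chi\ge0$ on $\N(X)$. At $\eta=n\delta_x$ this function equals $f_3\chi(x)^3n^3+O(n^2)$, so $f_3\ge0$. Consequently any point process $\mu$ with $\EE_\mu[P]=L(P)$ and $\EE_\mu[H^\chi]\le R$ gives
\begin{equation}\label{nec}
0\le\EE_\mu[P+f_3H^\chi]\le L(P)+f_3R .
\end{equation}
This is the necessity in (a). For (b) we must also choose a weight. We use the construction of \cite[Lemma 3.16]{KLS}, stated for a family of processes with a view to later applications.

\begin{lemma}\label{weight}
Let $\mathcal F$ be a nonempty family of point processes such that $\sup_{\mu\in\mathcal F}\EE_\mu[\eta(\Lambda)^3]<\infty$ for every compact $\Lambda$. Then there is a bounded weight $\chi$ with $\EE_\mu[H^\chi]\le1$ for all $\mu\in\mathcal F$.
\end{lemma}

\begin{proof}
Take $\phi_1,\phi_2,\ldots\in\C_c(X)$ with values in $[0,1]$ and no common zero. The numbers $a_k:=\sup_{\mu\in\mathcal F}\|\langle\phi_k,\cdot\rangle\|_{L^3(\mu)}$ are finite, and
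\[
\chi:=\sum_{k\ge1}2^{-k}(1+a_k)^{-1}\phi_k
\]
is a bounded weight. By Minkowski's inequality $\|\langle\chi,\cdot\rangle\|_{L^3(\mu)}\le1$ for $\mu\in\mathcal F$. Finally, $H^\chi\le\langle\chi,\cdot\rangle^3$.
\end{proof}

\subsection{Sufficient conditions}\label{suff}

We will use two textbook results \cite{Fo}. The \emph{Hahn--Banach theorem} says that a linear functional on a subspace of a real vector space, bounded above there by a sublinear functional on the whole space, has a linear extension obeying the same bound. The \emph{Riesz--Markov theorem} says that a positive linear functional on $\C(K)$, with $K$ a compact metric space, is integration against a finite Borel measure.

Fix a weight $\chi$ and write $H=H^\chi$. Let $\hat X=X\cup\{\infty\}$ be the one-point compactification, with $\infty$ isolated if $X$ is compact. Choose a metric for $\hat X$ and let $r(x)$ be the distance from $x$ to $\infty$. The sets $B_\delta:=\{r\ge\delta\}$, $\delta>0$, are compact subsets of $X$, and every compact subset of $X$ lies in one of them. We set $\chi$, $f_1$ and $f_2$ equal to zero whenever an argument is $\infty$. Then $f_1$ and $f_2$ remain continuous, and $\chi$ is lower semicontinuous.

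Call $\x=(x_1,x_2,\ldots)\in\hat X^{\NN}$ a \emph{list} if $r(x_1)\ge r(x_2)\ge\cdots$. Since a configuration has finitely many particles in each $B_\delta$, its particles can be arranged in a list, padded with copies of $\infty$ if necessary. Define $H(\x)$ by the sum \eqref{defH}, and let
\begin{equation}\label{defK}
K:=\bigl\{(s,\x)\bigm| 0\le s\le1,\ \x\text{ is a list},\ s\,(1+H(\x))\le1\bigr\}.
\end{equation}
The function $s(1+H(\x))$ is a sum of nonnegative lower semicontinuous functions, so it is lower semicontinuous. Thus $K$ is closed in $[0,1]\times\hat X^{\NN}$, and is a compact metrizable space. Put $K_+:=\{(s,\x)\in K\mid s>0\}$.

\begin{lemma}\label{key}
For $(s,\x)\in K_+$ the measure $\eta_\x:=\sum_{i:\,x_i\ne\infty}\delta_{x_i}$ is a configuration. For every quadratic polynomial $P$, the function
\[
\tilde P(s,\x):=\begin{cases}sP(\eta_\x),&s>0,\\ 0,&s=0,\end{cases}
\]
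is continuous on $K$.
\end{lemma}

\begin{proof}
Let $\delta>0$, and let $c>0$ be a lower bound for $\chi$ on $B_\delta$. If $(s,\x)\in K$ and $x_n\in B_\delta$, then all of $x_1,\ldots,x_n$ lie in $B_\delta$. By \eqref{count} and \eqref{defK},
\begin{equation}\label{decay}
s\le\frac1{1+c^3n(n-1)(n-2)}\le\frac{A_\delta}{n^3},
\end{equation}
with $A_\delta$ independent of $n$, $s$ and $\x$. When $s>0$ this bounds $n$, which proves the first claim.

Now choose $\delta$ so that $f_1$ and $f_2$ vanish unless all their arguments lie in $B_\delta$. Everywhere on $K$,
\[
\tilde P(s,\x)=sf_0+\sum_i sf_1(x_i)+\sum_{i\ne j}sf_2(x_i,x_j).
\]
Each term is continuous, and \eqref{decay} gives
\[
|sf_1(x_i)|\le\frac{A_\delta\|f_1\|_\infty}{i^3},\qquad
|sf_2(x_i,x_j)|\le\frac{A_\delta\|f_2\|_\infty}{\max(i,j)^3}.
\]
Fewer than $2n$ pairs have $\max(i,j)=n$, so these bounds are summable and the series converges uniformly.
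\end{proof}

Taking $P=\langle f,\cdot\rangle$ shows that $\langle f,\eta_\x\rangle=\tilde P/s$ is continuous on $K_+$ for every $f\in\C_c(X)$. In other words, $(s,\x)\mapsto\eta_\x$ is a continuous map from $K_+$ to $\N(X)$.

\begin{proof}[Proof of Theorem \ref{main}]
To complete (a), assume $C(\chi,R)$. Let $P$ be a quadratic polynomial and let $m>\max_K\tilde P$. Then $m>0$, since $\tilde P$ vanishes at $s=0$. If $H(\eta)<\infty$ and $\x$ is a list of the particles of $\eta$, then $(1/(1+H(\eta)),\x)\in K_+$, and therefore
\[
P(\eta)\le m\,(1+H(\eta)).
\]
This inequality is trivial if $H(\eta)=\infty$. Applying \eqref{cond} to $(m-P)+mH$ gives $L(P)\le m(1+R)$. Hence
\begin{equation}\label{dom}
L(P)\le(1+R)\max_K\tilde P .
\end{equation}

By \eqref{dom} for $\pm P$, the rule $\tilde P\mapsto L(P)$ is a well-defined linear functional on a subspace of $\C(K)$. The Hahn--Banach theorem extends it to a functional $\ell$ with $\ell(F)\le(1+R)\max_KF$ for all $F\in\C(K)$. In particular $\ell(F)\le0$ when $F\le0$, and $\ell(1)\le1+R$. By the Riesz--Markov theorem, $\ell$ is integration against a measure $\nu\ge0$ with $\nu(K)\le1+R$.

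Let $\mu$ be the image of the measure $s\,d\nu$ on $K_+$ under $(s,\x)\mapsto\eta_\x$. Each quadratic polynomial $P$ is $\mu$-integrable, because $\tilde P$ is bounded, and
\[
\int P\,d\mu=\int_{K_+}sP(\eta_\x)\,d\nu=\int_K\tilde P\,d\nu=L(P).
\]
The case $P=1$ shows that $\mu$ is a probability measure, so $\mu$ realizes $(\rho_1,\rho_2)$. Moreover, by \eqref{defK},
\[
1+\EE_\mu[H]=\int_{K_+}s\,(1+H(\x))\,d\nu\le\nu(K)\le1+R .
\]
This proves (a).

If $\EE_\mu[H^\chi]<\infty$, then $\mu$ has finite local third moments by \eqref{count}. Conversely, if $\mu$ has finite local third moments, Lemma~\ref{weight} gives a bounded weight with $\EE_\mu[H^\chi]\le1$. So (b) follows from (a). So does (c), since for $\chi=1$ we have $H^\chi=n(n-1)(n-2)$ with $n=\eta(X)$.
\end{proof}

\begin{remark}
(a) It matters that \eqref{defK} contains an inequality rather than an equation. For $X=\RR$ and $\chi=1$, the configurations $\delta_0+2\delta_k$ converge to $\delta_0$ as $k\to\infty$, while $H$ drops from $6$ to $0$. In $K$ the coordinate $s$ simply stays at $1/7$.

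(b) To prescribe $N$ correlation functions, replace \eqref{defH} by the corresponding sum over $N+1$ distinct indices. Then \eqref{decay} becomes $s\le A_\delta n^{-N-1}$. At most $Nn^{N-1}$ of the $N$-tuples of indices have maximum $n$, so the series again converge uniformly and the proof is otherwise unchanged.

(c) Let $\Ns\subset\N(X)$ be closed, and suppose that $L(P)+f_3R\ge0$ whenever $f_3>0$ and $P+f_3H\ge0$ on $\Ns$. Delete from $K$ the open set of those $(s,\x)\in K_+$ with $\eta_\x\notin\Ns$. The same proof then gives a realizing process with $\mu(\Ns)=1$ and $\EE_\mu[H]\le R$.
\end{remark}

\subsection{Hard core exclusion}

The hard core criterion \cite[Theorem 3.4]{KLS} is a consequence of Theorem~\ref{main}. Let $d$ be a metric for the topology of $X$, let $D>0$, and let $\N_D(X)$ consist of the configurations with $d(x_i,x_j)\ge D$ for all $i\ne j$.

\begin{corollary}
Suppose that $\rho_2(\{(x,y)\mid d(x,y)<D\})=0$. Then $(\rho_1,\rho_2)$ is realized by a process concentrated on $\N_D(X)$ if and only if $L(P)\ge0$ for every quadratic polynomial $P$ which is nonnegative on $\N_D(X)$.
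\end{corollary}

\begin{proof}
Necessity follows by integration, also for bounded measurable coefficients of compact support. For the converse, note that a compact set is covered by finitely many open balls of radius $D/2$, each holding at most one particle of any $\eta\in\N_D(X)$. Lemma~\ref{weight}, applied to the unit masses at these configurations, gives a weight with $H^\chi\le1$ on $\N_D(X)$.

If $P+f_3H^\chi\ge0$ on $\N(X)$, then $f_3\ge0$. Hence $P+f_3\ge0$ on $\N_D(X)$, and so $L(P)+f_3\ge0$. Thus $C(\chi,1)$ holds and a realizing process exists. By the hypothesis on $\rho_2$, it almost surely has no pair of particles closer than $D$.
\end{proof}

\section{Realizability in finite volumes}\label{volumes}

Let $\Lambda_N$ be the closed ball of radius $N$ about the origin of $\RR^d$. Theorem 3.20 of \cite{KLS} asserts that a pair on $\RR^d$ is realizable with finite local third moments if and only if its restriction to each $\Lambda_N$ satisfies $C(1,R)$ for some $R$. Here $R$ must be allowed to depend on $N$, as a homogeneous Poisson process shows. By Theorem~\ref{main}(c), the condition says that each restriction is realizable with finite third moment. The next example, which adapts the Poisson mixture of \cite[Example 3.12]{KLS}, shows that this does not suffice.

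\begin{example}\label{counter}
Fix a unit vector $e$, and put $a=0$, $b=-e$ and $y_k=ke$ for $k\ge1$. Let $z_k=a$ for even $k$ and $z_k=b$ for odd $k$. Let $\mu_0$ give probability $2^{-k}$ to the configuration $\delta_{y_k}+\delta_{z_k}$, and put $\sigma=\delta_a+\delta_b$. We take for $\rho_1$ the first correlation function of $\mu_0$, and for $\rho_2$ its second correlation function plus $\sigma\otimes\sigma$.

Fix $N\ge1$ and set $\epsilon=2^{-N-2}$. The restriction of $\mu_0$ to $\Lambda_N$ gives probability at least $\epsilon$ to each of the one-particle configurations $\delta_a$ and $\delta_b$. Remove mass $\epsilon$ from each. Assign mass $\epsilon^2$ to the Poisson process of intensity $\sigma/\epsilon$, and the remaining $2\epsilon-\epsilon^2$ to the empty configuration. This leaves the first correlation function unchanged and adds $\sigma\otimes\sigma$ to the second. The new process therefore realizes $(\rho_1,\rho_2)$ in $\Lambda_N$, and all its moments are finite.

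However, no process realizes $(\rho_1,\rho_2)$ in $\RR^d$. For $Y=\{y_1,y_2,\ldots\}$ we have $\rho_1(Y)=1$ and $\rho_2(Y\times Y)=0$, so a realization would almost surely have exactly one particle in $Y$. Now $\rho_2$ gives no mass to $(y_k,b)$ for even $k$, nor to $(y_k,a)$ for odd $k$. Hence, almost surely, $a$ and $b$ are not both occupied. This contradicts $\rho_2(\{(a,b)\})=1$.
\end{example}

In the example, the third moment of the number of particles in $\Lambda_1$ diverges as $N\to\infty$. A weak limit of finite volume realizations, as taken in the proof in \cite{KLS}, can then lose part of $\rho_2$. Excluding such divergence repairs the statement, for general $X$.

\begin{proposition}
Let $\Lambda_1,\Lambda_2,\ldots$ be compact subsets of $X$ such that every compact set lies in one of them. Then $(\rho_1,\rho_2)$ is realizable with finite local third moments if and only if its restrictions to the $\Lambda_N$ are realized by processes $\mu_N$ satisfying
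\[
\sup_N\EE_{\mu_N}\bigl[\eta(\Lambda\cap\Lambda_N)^3\bigr]<\infty
\qquad\text{for every compact }\Lambda\subset X .
\]
\end{proposition}

\begin{proof}
For necessity, restrict a realizing process to each $\Lambda_N$. Conversely, regard the $\mu_N$ as processes on $X$, and use Lemma~\ref{weight} to choose $\chi$ with $\EE_{\mu_N}[H^\chi]\le1$ for all $N$. Given $P$, choose $N$ so that $f_1$ and $f_2$ are supported in $\Lambda_N$ and $\Lambda_N^2$. Then $\EE_{\mu_N}[P]=L(P)$, so \eqref{nec} with $\mu=\mu_N$ verifies \eqref{cond} with $R=1$. Theorem~\ref{main}(b) now applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} G. Blekherman and L. Fialkow, The core variety and representing measures in the truncated moment problem, arXiv:1804.04276.

\bibitem{CF} R. E. Curto and L. A. Fialkow, An analogue of the Riesz--Haviland theorem for the truncated moment problem, \emph{J. Funct. Anal.} \textbf{255} (2008), 2709--2731.

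\bibitem{CGIK} R. E. Curto, M. Ghasemi, M. Infusino and S. Kuhlmann, The truncated moment problem for unital commutative $\RR$-algebras, \emph{J. Operator Theory} \textbf{90} (2023), 223--261.

\bibitem{CI} R. E. Curto and M. Infusino, The realizability problem as a special case of the infinite-dimensional truncated moment problem, arXiv:2305.10343.

\bibitem{DVJ} D. J. Daley and D. Vere-Jones, \emph{An Introduction to the Theory of Point Processes}, Springer, New York, 1988.

\bibitem{Fo} G. B. Folland, \emph{Real Analysis}, 2nd ed., Wiley, New York, 1999.

\bibitem{Ki} J. F. C. Kingman, The representation of partition structures, \emph{J. London Math. Soc.} (2) \textbf{18} (1978), 374--380.

\bibitem{KLS07} T. Kuna, J. L. Lebowitz and E. R. Speer, Realizability of point processes, \emph{J. Stat. Phys.} \textbf{129} (2007), 417--439.

\bibitem{KLS} T. Kuna, J. L. Lebowitz and E. R. Speer, Necessary and sufficient conditions for realizability of point processes, \emph{Ann. Appl. Probab.} \textbf{21} (2011), 1253--1281.

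\bibitem{LM} R. Lachi\`eze-Rey and I. Molchanov, Regularity conditions in the realisability problem with applications to point processes and random closed sets, \emph{Ann. Appl. Probab.} \textbf{25} (2015), 116--149.

\bibitem{Ol} G. Olshanski, Point processes and the infinite symmetric group. Part I: The general formalism and the density function, arXiv:math/9804086.

\end{thebibliography}

\end{document}
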